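\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{clm}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\Pol}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathbb F}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}

\begin{document}

\title[Commutator laws]{The commutator laws that force\\ a difference term or congruence modularity}
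\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which commutator laws force a variety to have a weak difference term, to have a difference term, or to be congruence modular. They are the laws that fail in every member of an explicit list of varieties. It is decidable whether a commutator identity forces a difference term, and whether it forces modularity.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For congruences $x,y,z$ of an algebra $\m A$, let $[x,y]_z$ be the least congruence $\delta\geq z$ for which the centralizer relation $\C(x+z,y+z;\delta)$ holds. This is the term condition commutator of $\m A/z$, pulled back to $\m A$. A \emph{commutator term} is built from variables using join $+$, meet $\cap$ and this ternary operation. A \emph{commutator law}, or just a \emph{law}, is a universally quantified implication
\[
(\mathsf p_1\leq v_1\ \&\ \cdots\ \&\ \mathsf p_k\leq v_k)\Longrightarrow \mathsf p\leq \mathsf q,
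\]
where $\mathsf p_i,\mathsf p,\mathsf q$ are commutator terms and the $v_i$ are variables. If $k=0$, it is a \emph{commutator identity}. A variety satisfies a law if the congruences of all its members do.

Laws of varieties may also mention the binary commutator. One introduces a new variable $o$, reads $[x,y]$ as $[x,y]_o$, and adds the premise $o\leq v$ for each variable $v$. (In an identity one replaces $v$ by $v+o$ instead.) They may mention the centralizer relation too, because $\C(x,y;z)$ is equivalent to $[x,y]_{y\cap z}\leq z$. An equation counts as two inclusions. Say that a set of laws \emph{forces} a property if every variety satisfying the laws has the property.

For identities in $+$ and $\cap$ alone, the forcing of modularity is understood. Polin \cite{polin} found a nonmodular variety $\Pol$ that satisfies a nontrivial congruence identity. Day and Freese \cite{day-freese} proved that a lattice identity forces congruence modularity if and only if it fails in $\Pol$. Cz\'edli and Freese \cite{czedli-freese} turned this into an algorithm.

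Laws that involve the commutator have been studied one at a time. Kearnes and Szendrei \cite{kearnes-szendrei} and Lipparini \cite{lipparini2} showed that $[x,y]=x\cap y$ is equivalent to congruence meet semidistributivity. Lipparini \cite[Problems~1.7]{lipparini} asked about commutativity and distributivity of the commutator. Kearnes \cite{kearnes} examined ten properties, including these, in varieties with a Taylor term. He proved that four are equivalent to the existence of a difference term and that the other six are equivalent to congruence modularity. All ten are laws, and in each case the difficult implication is that the law forces the Maltsev condition.

In this article we settle that implication for all laws at once. The answer uses the following varieties, which are described in Section~\ref{test}.
\begin{itemize}
\item $\Set$, the variety of sets.
\item $\Conv$, the variety generated by real convex sets.
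\item $\Pol$, Polin's variety.
\item $\Pol_\FF$, an analogue of $\Pol$ in which the internal Boolean algebras are replaced by vector spaces over a prime field $\FF$.
\end{itemize}
Our main results say that a set $\Lambda$ of laws forces
\begin{itemize}
\item a weak difference term if and only if $\Lambda$ fails in $\Set$ and in $\Conv$;
\item a difference term if and only if $\Lambda$ fails in $\Set$ and in every $\Pol_\FF$;
\item congruence modularity if and only if $\Lambda$ fails in $\Set$, in $\Pol$ and in every $\Pol_\FF$.
\end{itemize}
For forcing among varieties with a Taylor term, delete $\Set$ from each list. Five other classical Maltsev conditions have similar lists. See Theorem~\ref{main} and Corollary~\ref{forcing}. For finite sets of identities the second and third criteria are decidable (Theorem~\ref{decide}). The forcing implications of \cite{kearnes} reduce to short calculations, which we give in Section~\ref{outro} together with new examples.

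The lattice identities of a variety depend only on its idempotent terms. Its commutator identities do not, since additional operations can enlarge both sides of an inclusion. Section~\ref{general} handles this by bounding commutators from above and below on a single congruence class. Section~\ref{results} then shows that the failure of each Maltsev condition produces algebras on which these bounds are sharp enough.

Several ideas come from earlier work. The relevance of convex sets is suggested by \cite[Example~4.4]{kearnes}, and the ideal $\mathfrak J$ below is a ring-theoretic form of the calculations with one-sided difference terms in \cite[Theorem~4.5]{kearnes}. Our blockers are a reformulation of Opr\v sal's very special pentagons \cite{oprsal}; see also \cite{bcv}.

For background we refer to \cite{shape}. An \emph{$x,y$-matrix} has the form
\[
\begin{bmatrix}p&q\\r&s\end{bmatrix}=
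\begin{bmatrix}t(\m a,\m u)&t(\m a,\m v)\\t(\m b,\m u)&t(\m b,\m v)\end{bmatrix},
\qquad \m a\mathrel{x}\m b,\quad \m u\mathrel{y}\m v,
\]
with $t$ a term. Its columns lie in $x$ and its rows lie in $y$. The relation $\C(x,y;z)$ says that if the top row of such a matrix lies in $z$, then so does the bottom row. We use the elementary properties of $\C$ from \cite[Theorem~2.19]{shape} freely. They imply that $[x,y]_z$ is monotone in all three variables and that $[x,y]_z=[x+z,y+z]_z$.

A \emph{Taylor term} is an idempotent term $T$ that satisfies, for each place $i$, an identity $T(\m w)\approx T(\m w')$ in the variables $x,y$ with $w_i=x$ and $w'_i=y$. A \emph{weak difference term} is a term $d$ such that $d(a,b,b)=a=d(b,b,a)$ whenever $(a,b)$ lies in an abelian congruence. It is a \emph{difference term} if also $d(x,x,y)\approx y$. An algebra is \emph{perfect} if $[1,1]=1$. Throughout, $\FF$ denotes a prime field.

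\section{The test varieties}\label{test}

Let $\Conv$ be the variety generated by $[0,1]$ with all convex combinations as operations. Its finitely generated free algebras are the simplices. Let $\SL$ be the variety of semilattices and $\Vect_\FF$ the variety of vector spaces over $\FF$. These varieties have Taylor terms.

Let $\m B_0$ be the two-element Boolean algebra (the \emph{Boolean case}) or the one-dimensional vector space over $\FF$ (the \emph{linear case}). Consider all pairs $(g,h)$ of the same positive arity, where $g$ is an operation on $\{0,1\}$, $h$ is a term operation of $\m B_0$, and
\[
g(x_1,\dots,x_k)\leq x_i\quad\text{whenever $h$ depends on its $i$-th variable.}
\]
These pairs contain the projections and are closed under composition. Use them as operation symbols. Let $\m E$ be the algebra on $\{0,1\}$ in which $(g,h)$ acts as $g$, and let $(g,h)$ act on $\m B_0$ as $h$. The variety generated by $\m E\times\m B_0$ is denoted $\Pol$ in the Boolean case and $\Pol_\FF$ in the linear case.

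The clone of $\Pol$ is generated by $(x\wedge y,x\wedge y)$, $(x,\neg x)$ and $(\neg x,1)$, so $\Pol$ is term equivalent to Polin's variety. The pair $(x\wedge y\wedge z,\mathrm{maj}(x,y,z))$ is a Taylor term for $\Pol$. The pair $T=(x_1\wedge x_2\wedge x_3\wedge x_4,\ x_1-x_2+x_3)$ is one for $\Pol_\FF$, because
\[
T(x,y,y,y)\approx T(y,y,x,y)\approx T(x,x,x,y)\approx T(x,y,y,x).
\]

We describe the free algebras of these varieties by a construction that will also be used in other varieties.

\begin{df}
Let $\m A,\m B$ be algebras of the same type with $|B|>1$. A \emph{blocker for $\m B$ in $\m A$} is a nonempty proper subset $U\subset A$ with the following property: if $t$ is a term, $t^{\m B}$ depends on its $i$-th variable, and $a_i\in U$, then $t^{\m A}(a_1,\dots,a_k)\in U$.
\end{df}

For example, $\{0\}$ is a blocker for $\m B_0$ in $\m E$.

A \emph{stratification} over $\m B$ consists of a finite set $\Omega$, a finite power $\m N$ of $\m B$, and nonempty subalgebras $\m N_S\leq\m N$ for $S\subseteq\Omega$ that increase with $S$. Let $\LL(\m N)$ be the set of pairs $(J,f)$, where $J\subseteq\Omega$ and $f=(f_S)_{S\subseteq \Omega}$ satisfies
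\begin{equation}\label{pairs}
f_S\in\Con(\m N_S),\qquad f_S\subseteq f_{S'}\ \text{ for } S\subseteq S',\qquad f_S=f_{S\cup J}|_{N_S}.
\end{equation}
Order these pairs componentwise. It follows directly from \eqref{pairs} that $\LL(\m N)$ is a lattice in which meets are computed componentwise and
\begin{equation}\label{join}
(J,f)+(K,g)=(J\cup K,h),\qquad h_S=(f_{S\cup J\cup K}+g_{S\cup J\cup K})|_{N_S}.
\end{equation}

Suppose that $U$ is a blocker for $\m B$ in $\m A$. For $a\in A^\Omega$ put $S(a)=\{\omega\mid a_\omega\in U\}$, and let
\[
D=\{(a,b)\in A^\Omega\times N\mid b\in N_{S(a)}\}.
\]
Let $\Theta(J,f)$ relate $(a,b),(a',b')\in D$ when $a$ and $a'$ agree outside $J$ and $(b,b')\in f_{S(a)\cup J}$.

\begin{lm}\label{stratified}
$D$ is the universe of a subalgebra $\m D$ of $\m A^\Omega\times\m N$. The map $\Theta$ sends $\LL(\m N)$ into $\Con(\m D)$ and preserves order and meets.
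\end{lm}

\begin{proof}
Apply a term $t$ to elements $(a^i,b^i)\in D$, and call the result $(a,b)$. If $t^{\m B}$ depends on place $i$, then $S(a^i)\subseteq S(a)$, so $b^i\in N_{S(a)}$. The other $b^i$ can be replaced by a fixed element of $N_\emptyset$ without changing $b$. Hence $b\in N_{S(a)}$.

If $a,a'$ agree outside $J$, then $S(a)\cup J=S(a')\cup J$, so $\Theta(J,f)$ is an equivalence relation. The argument just given, with $f_{S(a^i)\cup J}\subseteq f_{S(a)\cup J}$, shows that it is compatible. Clearly $\Theta$ preserves order.

Suppose that $(a,b)$ and $(a',b')$ are related by both $\Theta(J,f)$ and $\Theta(K,g)$. Then $a,a'$ agree outside $J\cap K$, so $b,b'\in N_S$ for $S=S(a)\cup(J\cap K)$. Thus $(b,b')\in f_{S\cup J}|_{N_S}\cap g_{S\cup K}|_{N_S}=f_S\cap g_S$.
\end{proof}

We call $\m D$ the \emph{stratified algebra} of these data. A stratified algebra built from $\m A=\m E$, $U=\{0\}$ and $\m B=\m B_0$ is a \emph{standard algebra} of $\Pol$ or $\Pol_\FF$.

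\begin{lm}\label{standard}
The free algebras of $\Pol$ and $\Pol_\FF$ of finite positive rank are standard. If $\m G$ is standard, then $\Theta\colon\LL(\m N)\to\Con(\m G)$ is an isomorphism.
\end{lm}

\begin{proof}
The free algebra of rank $k$ consists of the $k$-ary pairs $(g,h)$. Take $\Omega=\{0,1\}^k$, and let $\m N$ be the algebra of $k$-ary term operations of $\m B_0$. Let $\m N_S$ be generated by those projections $x_i$ for which $\{\omega\mid\omega_i=0\}\subseteq S$. The condition defining the pairs $(g,h)$ says exactly that $h\in N_{S(g)}$.

Now let $\psi$ be a congruence of a standard algebra $\m G$. The elements $(a,0)$ form a Boolean algebra under the operations $(g,0)$. So there is $J\subseteq\Omega$ such that $(a,0)\mathrel\psi(a',0)$ if and only if $a,a'$ agree outside $J$. Applying the operation $(x,0)$ shows that the first components of any $\psi$-related pair agree outside $J$.

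For each $S$ there is a unique $a$ with $S(a)=S$. Restricting $\psi$ to $\{a\}\times N_S$ gives a congruence $f_S$ of $\m N_S$, because $(x_1\wedge\dots\wedge x_k,h)$ acts on this set as $h$. The operation $\rho=(x\wedge y,x)$ satisfies $\rho((a,b),(a',0))=(a\wedge a',b)$, so $f_S$ increases with $S$. If $a^*$ is obtained from $a$ by putting zeros in the places of $J$, then
\[
(a,b)=\rho((a,b),(a,0))\mathrel\psi\rho((a,b),(a^*,0))=(a^*,b).
\]
Therefore $(a,b)\mathrel\psi(a',b')$ if and only if $a,a'$ agree outside $J$ and $(b,b')\in f_{S(a)\cup J}$. The case $a=a'$ gives the last condition in \eqref{pairs}, so $\psi=\Theta(J,f)$. The map $\psi\mapsto(J,f)$ preserves order and is inverse to $\Theta$.
\end{proof}

\section{A transfer theorem for arbitrary varieties}\label{general}

Write $\K\preceq\V$ if every law satisfied by the variety $\V$ is satisfied by the variety $\K$. The two varieties may have different types. This section gives a method for proving $\K\preceq\V$. It does not require a Taylor term.

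\begin{lm}\label{fg}
A law that holds in the free algebras of $\K$ of finite positive rank holds throughout $\K$.
\end{lm}

\begin{proof}
Let $\bar x$ be a tuple of congruences of $\m A\in\K$. For a subalgebra $\m B$, write $\mathsf t^{\m B}$ for the value of a commutator term $\mathsf t$ at $\bar x|_B$. Centrality is inherited by subalgebras, so induction on $\mathsf t$ shows that $\mathsf t^{\m B}$ increases with $\m B$. A second induction shows that $\mathsf t^{\m A}$ is the directed union of the $\mathsf t^{\m B}$ with $\m B$ finitely generated. For the commutator step, note that the union is a congruence and that every matrix is a matrix of some finitely generated subalgebra, so the union satisfies the required centrality.

If $\bar x$ satisfies the premises of a law, then so does each $\bar x|_B$. If $(a,b)\in\mathsf p^{\m A}\setminus\mathsf q^{\m A}$, then $(a,b)\in\mathsf p^{\m B}\setminus\mathsf q^{\m B}$ for some finitely generated $\m B$. Finally, pulling congruences back along a surjection from a free algebra onto $\m B$ preserves all three operations.
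\end{proof}

For the rest of the article, $\W$ denotes the \emph{idempotent reduct} of $\V$: the variety generated by the reducts of members of $\V$ to the idempotent terms of $\V$. A member of $\W$ is \emph{linear} if its universe is a module and each of its operations has the form $\sum r_ix_i$ with $\sum r_i=1$. Given a homomorphism $\lambda$ from $\m D\in\W$ to a linear member of $\W$, call a matrix $\mat pqrs$ over $D$ \emph{balanced} if
\[
\lambda(q)-\lambda(p)=\lambda(s)-\lambda(r).
\]

\begin{df}\label{simulation}
Let $L$ be a lattice with an operation $\langle x,y\rangle_z$ defined for $z\leq x,y$. A \emph{simulation} of $L$ in $\m D\in\W$ consists of a homomorphism $\lambda$ as above and order preserving maps $x\mapsto x^-$ and $x\mapsto x^+$ from $L$ to $\Con(\m D)$ such that
\begin{enumerate}
\item[(S1)] $x^-\leq y^+$ if and only if $x\leq y$;
\item[(S2)] $(x\cap y)^+=x^+\cap y^+$ and $(x+y)^-=x^-+y^-$;
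\end{enumerate}
and such that, whenever $z\leq x,y$ and $c=\langle x,y\rangle_z$,
\begin{enumerate}
\item[(S3)] $c^-\leq[x^-,y^-]_{z^-}$;
\item[(S4)] every balanced matrix with columns in $x^+$, rows in $y^+$ and top row in $c^+$ has its bottom row in $c^+$.
\end{enumerate}
A simulation of an algebra $\m G$, of any type, is a simulation of $\Con(\m G)$ with $\langle x,y\rangle_z=[x,y]_z$.
\end{df}

\begin{thm}\label{transfer}
If $\m G$ has a simulation in some $\m D\in\W$, then $\m G$ satisfies every law of $\V$.
\end{thm}

\begin{proof}
Let $\m F$ be the free $\V$-algebra on the set $D$. Let $u\mapsto u_0$ be the endomorphism that sends all generators to one fixed generator, and let $\theta$ be its kernel. The $\theta$-class $I$ containing the generators consists of the values of idempotent terms at the generators. So $I$ is the free $\W$-algebra on $D$, and evaluation is a surjective $\W$-homomorphism $\pi\colon I\to D$.

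For $\gamma\in\Con(\m D)$, let $\gamma^\sharp$ consist of the pairs $(u,v)\in\theta$ such that
\[
(\pi f(u),\pi f(v))\in\gamma\quad\text{for every unary polynomial $f$ of $\m F$ with $f(u)\in I$.}
\]
This is a congruence of $\m F$, and $\gamma\mapsto\gamma^\sharp$ preserves meets. Write a unary polynomial as $f(u)=t(u,\m d)$ with $\m d$ a tuple of generators. If $u,f(u)\in I$, then $t$ is idempotent, so $\pi f(u)=t^{\m D}(\pi u,\m d)$. It follows that $\gamma^\sharp|_I=\pi^{-1}(\gamma)$.

\begin{clm}\label{balanced}
The image under $\pi$ of a $\theta,\theta$-matrix with entries in $I$ is balanced.
\end{clm}

\begin{proof}[Proof of Claim~\ref{balanced}]
Let $t(\m a,\m u)$ be an entry. Write $\m a=\m a(\m d)$ and $\m u=\m u(\m e)$ as terms in the generators. The term $t(\m a(\m x),\m u(\m y))$, with disjoint tuples of variables $\m x,\m y$, is idempotent. It therefore acts linearly on the codomain of $\lambda$, which gives
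\[
\lambda\pi t(\m a,\m u)=\lambda\pi t(\m a,\m u_0)+\lambda\pi t(\m a_0,\m u)-\lambda\pi t(\m a_0,\m u_0).
\]
The tuples $\m a_0,\m u_0$ are the same for all four entries. So the difference along either row is $\lambda\pi t(\m a_0,\m v)-\lambda\pi t(\m a_0,\m u)$.
\end{proof}

For $x\in\Con(\m G)$ put $x^*=(x^+)^\sharp$. Let $\bar x$ be a tuple in $\Con(\m G)$ and let $\mathsf t$ be a commutator term.

\begin{clm}\label{upper}
$\mathsf t^{\m F}(\bar x^*)\leq \mathsf t^{\m G}(\bar x)^*$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{upper}]
The map $x\mapsto x^*$ preserves order and meets. By induction and monotonicity, it suffices to prove $\C(x^*,y^*;c^*)$ when $z\leq x,y$ and $c=[x,y]_z$. Take an $x^*,y^*$-matrix $\mat pqrs$ with $(p,q)\in c^*$, and a unary polynomial $f$ with $f(r)\in I$. Applying $f$ gives an $x^*,y^*$-matrix with all entries in $I$. By Claim~\ref{balanced}, its image under $\pi$ satisfies the hypotheses of (S4). Hence $(\pi f(r),\pi f(s))\in c^+$. As $f$ was arbitrary, $(r,s)\in c^*$.
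\end{proof}

For a congruence $X\geq0^\sharp$ of $\m F$, let $X_D=\pi(X|_I)\in\Con(\m D)$. Thus $(x^*)_D=x^+$.

\begin{clm}\label{lower}
$\mathsf t^{\m G}(\bar x)^-\leq \mathsf t^{\m F}(\bar x^*)_D$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{lower}]
Induction using (S2) and (S3) gives $\mathsf t^{\m G}(\bar x)^-\leq \mathsf t^{\m D}(\bar x^-)$, and this is at most $\mathsf t^{\m D}(\bar x^+)$ by (S1). The map $X\mapsto X_D$ preserves order and meets. Also $[X_D,Y_D]_{Z_D}\leq([X,Y]_Z)_D$, because centrality passes to the subreduct $I$ and then to its quotient by $\ker\pi\leq Z|_I$. Hence $\mathsf t^{\m D}(\bar x^+)\leq \mathsf t^{\m F}(\bar x^*)_D$.
\end{proof}

Suppose that $\bar x$ satisfies the premises of a law of $\V$. Their right sides are variables, so by Claim~\ref{upper} the tuple $\bar x^*$ satisfies them too. The conclusion $\mathsf p\leq\mathsf q$ therefore holds at $\bar x^*$, and
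\[
\mathsf p^{\m G}(\bar x)^-\leq \mathsf p^{\m F}(\bar x^*)_D\leq \mathsf q^{\m F}(\bar x^*)_D\leq \mathsf q^{\m G}(\bar x)^+.
\]
By (S1), $\mathsf p^{\m G}(\bar x)\leq \mathsf q^{\m G}(\bar x)$.
\end{proof}

\section{Main results}\label{results}

From here through Theorem~\ref{polin}, assume that $\V$ has an $n$-ary Taylor term $T$.

We need two ways to put pairs into a commutator. The first is immediate by restriction: if $\C(X,Y;H)$ holds, then a perfect subalgebra contained in a class of $X\cap Y$ is contained in a class of $H$. The second says that certain parallelograms obey the term condition, whether or not they are $X,Y$-matrices. Its use of the Taylor identities, one place at a time, follows \cite[Lemma~4.4]{kearnes-szendrei}.

\begin{lm}\label{parallelogram}
Let $\m D\leq\m A\times\m M$, where $\m A,\m M\in\W$ and $\m M$ is linear. For $v\in M$ write $(a,b)+v=(a,b+v)$. Suppose that $\C(X,Y;H)$ holds in $\m D$ and that $p,r,p+v,r+v\in D$ satisfy
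\[
(p,r),\,(p+v,r+v)\in X,\qquad (r,r+v)\in Y,\qquad (p,p+v)\in H.
\]
Then $(r,r+v)\in H$.
\end{lm}

\begin{proof}
Let $T^{\m M}=\sum e_ix_i$. For $\m w\in\{p,r\}^n$ and a set $L$ of places, let $\m w^L$ be obtained by adding $v$ in the places of $L$. Then $T(\m w^L)=T(\m w)+\sum_{l\in L}e_lv$.

Fix a place $i$ and a set $K$ of places with $i\notin K$. The $i$-th Taylor identity gives $\m w,\m u\in\{p,r\}^n$ with $w_i=r$, $u_i=p$ and $T(\m w)=T(\m u)$. Therefore
\[
T(\m w^K)=T(\m u^K)\mathrel H T(\m u^{K\cup\{i\}})=T(\m w^{K\cup\{i\}}).
\]
The outer tuples differ only in place $i$, where they contain the $Y$-related elements $r$ and $r+v$. Their other entries are $X$-related to those of $\m r^K$, where $\m r=(r,\dots,r)$. By $\C(X,Y;H)$ we get $T(\m r^K)\mathrel H T(\m r^{K\cup\{i\}})$. Enlarging $K$ one place at a time connects $T(r,\dots,r)=r$ to $T(r+v,\dots,r+v)=r+v$ within $H$.
\end{proof}

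Fix a stratification $\m N$ over $\m B_0$. In the linear case we identify congruences of vector spaces with subspaces. For $x=(J,f)$, $y=(K,g)$ and $z=(L,e)$ in $\LL(\m N)$ with $z\leq x,y$, define
\begin{equation}\label{formula}
\langle x,y\rangle_z=
\begin{cases}
x\cap y&\text{in the Boolean case,}\\
\bigl(J\cap K,\ (g_S\cap e_{S\cup J})_{S\subseteq\Omega}\bigr)&\text{in the linear case.}
\end{cases}
\end{equation}
In both cases this pair satisfies \eqref{pairs} and lies above $z$.

\begin{thm}\label{model}
Let $\m A,\m B\in\W$. Suppose that $\m A$ is perfect and contains a blocker $U$ for $\m B$. In the Boolean case assume that $\m B$ is perfect. In the linear case assume that $\m B$ is linear and that its additive group is a vector space over $\FF$. Then $\LL(\m N)$, with the operation \eqref{formula}, has a simulation in a member of $\W$.
\end{thm}

\begin{proof}
We first copy the stratification to one over $\m B$.

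In the linear case put $\widehat N=B\otimes_\FF N$ and $\widehat N_S=B\otimes_\FF N_S$. For a subspace $f$ of $N_S$ put $\widehat f=B\otimes_\FF f$.

In the Boolean case identify $N$ with the power set of a finite set $\Gamma$. Put $\widehat N=B^\Gamma$, and let $\widehat N_S$ consist of the functions that are constant on each atom of $\m N_S$. A congruence $f$ of $\m N_S$ is the relation of agreeing outside some $u\in N_S$. Let $\widehat f$ be the relation of agreeing outside $u$ on $\widehat N_S$.

In both cases $f\mapsto\widehat f$ is a lattice embedding of $\Con(\m N_S)$ into $\Con(\widehat{\m N}_S)$, and these embeddings commute with restriction from $S'$ to $S\subseteq S'$. (In the Boolean case, both restrictions replace $u$ by the union of the atoms of $\m N_S$ contained in $u$.) So $(J,f)\mapsto(J,\widehat f\,)$ embeds $\LL(\m N)$ into $\LL(\widehat{\m N})$.

Let $\m D\leq\m A^\Omega\times\widehat{\m N}$ be the stratified algebra. Let $\lambda$ be the second projection in the linear case, and the map to the zero module in the Boolean case. For $j\in\Omega$, a \emph{$j$-line} is a set
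\[
\{(a',b)\mid a' \text{ agrees with } a \text{ outside } j\},\qquad\text{where } b\in\widehat N_{S(a)\setminus\{j\}}.
\]
By idempotence, it is a subalgebra of $\m D$ isomorphic to $\m A$. For $x=(J,f)$, let $x^+=\Theta(J,\widehat f\,)$. Let $x^-$ be the least congruence that collapses every $j$-line with $j\in J$ and contains every \emph{fibre pair} of $x$, meaning every pair $((a,b),(a,b'))$ with $(b,b')\in\widehat f_{S(a)}$. Both maps preserve order, and $x^-\leq x^+$.

Fix an element of $U$. For $a\in A^\Omega$ and $J\subseteq\Omega$, let $a^J$ be obtained by putting this element in the places of $J\setminus S(a)$. Then $S(a^J)=S(a)\cup J$. Changing one place at a time shows that
\begin{equation}\label{move}
\text{each $(a,b)\in D$ is connected to $(a^J,b)$ by $j$-lines with $j\in J$.}
\end{equation}
Below, $x=(J,f)$, $y=(K,g)$ and $z=(L,e)$.

\smallskip
(S1) Suppose that $x^-\leq y^+$. Looking at lines gives $J\subseteq K$. Every $S\subseteq\Omega$ equals some $S(a)$, so looking at fibre pairs gives $\widehat f_S\subseteq\widehat g_{S\cup K}|_{\widehat N_S}=\widehat g_S$. Hence $x\leq y$. The converse follows from $x^-\leq x^+$.

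\smallskip
(S2) The statement about meets follows from Lemma~\ref{stratified}. For joins, only the fibre pairs $((a,b),(a,b'))$ of $x+y$ need attention. Put $S=S(a)\cup J\cup K$. By \eqref{join}, $(b,b')\in\widehat f_S+\widehat g_S$. So $(a^{J\cup K},b)$ and $(a^{J\cup K},b')$ are connected by fibre pairs of $x$ and $y$. By \eqref{move}, the original pair lies in $x^-+y^-$.

\smallskip
(S3) Let $z\leq x,y$, $c=\langle x,y\rangle_z$ and $H=[x^-,y^-]_{z^-}$. A $j$-line with $j\in J\cap K$ is a perfect subalgebra inside a class of $x^-\cap y^-$, so $H$ collapses it. Now take a fibre pair $((a,b),(a,b'))$ of $c$, and put $S=S(a)$.

In the Boolean case we can pass from $b$ to $b'$ by changing the value on one atom of $\m N_S$ at a time, using only atoms that both $f_S$ and $g_S$ identify with $0$. Each such change takes place in a copy of the perfect algebra $\m B$ inside a class of $x^-\cap y^-$. So the pair lies in $H$.

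In the linear case $v=b'-b$ lies in $\widehat g_S\cap\widehat e_{S\cup J}$. Put $r=(a,b)$ and $p=(a^J,b)$. By \eqref{move}, the pairs $(p,r)$ and $(p+v,r+v)$ lie in $x^-$. Also $(r,r+v)\in y^-$ and $(p,p+v)\in z^-\leq H$. Lemma~\ref{parallelogram} gives $(r,r+v)\in H$.

\smallskip
(S4) Let $\mat pqrs$ be a matrix as in (S4). In the Boolean case $(r,s)\in x^+\cap y^+=c^+$.

In the linear case, let $a,a'$ be the first components of $p,r$. The first components of $r$ and $s$ agree outside $K$. Outside $J$, the first components of all four entries agree. So those of $r$ and $s$ agree outside $J\cap K$. Put $S=S(a')\cup(J\cap K)$ and
\[
v=\lambda(q)-\lambda(p)=\lambda(s)-\lambda(r).
\]
Both $\lambda(r)$ and $\lambda(s)$ lie in $\widehat N_S$, so $(r,s)\in y^+$ gives $v\in\widehat N_S\cap\widehat g_{S\cup K}=\widehat g_S$. From $(p,q)\in c^+$ we get $v\in\widehat e_{S(a)\cup J}=\widehat e_{S\cup J}$. Thus $(r,s)\in c^+$.
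\end{proof}

\begin{cor}\label{compute}
In a standard algebra of $\Pol$ or $\Pol_\FF$, the commutator $[x,y]_z$ for $z\leq x,y$ is given by \eqref{formula}. Consequently, under the hypotheses of Theorem~\ref{model} we have $\Pol\preceq\V$ in the Boolean case and $\Pol_\FF\preceq\V$ in the linear case.
\end{cor}

\begin{proof}
Let $\m G$ be standard, and identify $\Con(\m G)$ with $\LL(\m N)$. Apply the construction of Theorem~\ref{model} to the variety $\Pol$ or $\Pol_\FF$ itself, with $\m A$ and $\m B$ the idempotent reducts of $\m E$ and $\m B_0$. The hypotheses hold because a two-element algebra with a semilattice term operation is perfect. Then $\m D$ is the idempotent reduct of $\m G$, and $x^+=x$.

Let $c=\langle x,y\rangle_z$, and let $H=[x,y]_z$ be computed in $\m G$. The relation $\C(x^-,y^-;H)$ holds in $\m D$, so $c^-\leq H$ by (S3), and $c\leq H$ by (S1). In the Boolean case $H\leq x\cap y=c$. In the linear case all $x,y$-matrices of $\m G$ are balanced, so (S4) gives $\C(x,y;c)$ and again $H\leq c$.

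The last assertion now follows from Lemmas~\ref{standard} and \ref{fg} and Theorems~\ref{transfer} and \ref{model}.
\end{proof}

To find the algebras $\m A$ and $\m B$ we attach a ring to $\V$. Let $\m Q$ be the free $\W$-algebra on countably many generators, factored by $[1,1]$. It is abelian, and its identities hold in every abelian member of $\W$. By \cite[Section~4]{kearnes-szendrei}, an abelian algebra in a variety with a Taylor term is quasi-affine. That is, $Q$ is a subset of a module and the operations of $\m Q$ are restrictions of module polynomials.

Translate so that $0\in Q$. Then each idempotent term $t$ acts on $Q$ as $\sum r_ix_i$, where $r_iq=t(0,\dots,q,\dots,0)\in Q$. Regard the $r_i$ as endomorphisms of the additive group generated by $Q$, and call them the \emph{coefficients} of $t$. They are determined by $t^{\m Q}$, they sum to $1$, and they obey the usual rule for composing linear forms. Let $R$ be the ring they generate. Every left $R$-module is then a linear member of $\W$.

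Let $\Pi$ be the set of all coefficients. Identifying variables shows that each $p\in\Pi$ is the first coefficient of a binary idempotent term, which we denote $p(x,y)$. So $\Pi$ contains $0$ and $1$, is closed under products and under $p\mapsto1-p$, and generates $R$ as an additive group.

Call a ternary idempotent term \emph{affine} if its coefficients are $(1,-1,1)$. An affine term is a Maltsev operation on every abelian member of $\W$. A class of an abelian congruence of a $\V$-algebra is such a member, so an affine term is a weak difference term for $\V$. For the same reason, $R\neq0$ if some member of $\V$ has a nonzero abelian congruence.

\begin{lm}\label{real}
If $\V$ has no affine term, then there is a unital ring homomorphism $\varphi\colon R\to\mathbb R$ with $\varphi(\Pi)\subseteq[0,1]$.
\end{lm}

\begin{proof}
Let $\Sigma$ be the set of finite sums of elements of $\Pi$.

\begin{clm}\label{minusone}
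$-1\notin\Sigma$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{minusone}]
Suppose that $-1=p_1+\dots+p_k$ with $p_j\in\Pi$. Let $e_1,\dots,e_n$ be the coefficients of $T$. In the $i$-th Taylor identity, let $X_i$ be the set of places with $x$ on the left and $y$ on the right, and let $Y_i$ be the set of places with $y$ on the left and $x$ on the right. These sets are disjoint and $i\in X_i$. Comparing coefficients of $x$ gives
\[
\sum_{l\in X_i}e_l=\sum_{l\in Y_i}e_l=:\sigma_i.
\]

Choose $m$ with $2^m>k$. Compose $T$ with itself to depth $m$, using distinct variables. The variables are indexed by words $w\in\{1,\dots,n\}^m$ and have coefficients $e_w=e_{w_1}\cdots e_{w_m}$. Fix $w$. The $2^m$ boxes $Z_1\times\dots\times Z_m$ with $Z_l\in\{X_{w_l},Y_{w_l}\}$ are pairwise disjoint, and the coefficients in each box sum to $\varepsilon=\sigma_{w_1}\cdots\sigma_{w_m}$. One box contains $w$.

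Substitute $x$ in place $w$ and $y$ in the other places of that box. Choose $k$ further boxes, and substitute $p_j(y,z)$ throughout the $j$-th of them. Substitute $z$ everywhere else. In the resulting term, $x$ has coefficient $e_w$ and $y$ has coefficient
\[
(\varepsilon-e_w)+\varepsilon(p_1+\dots+p_k)=-e_w.
\]
So its coefficients are $(e_w,-e_w,1)$.

If $t$ and $t'$ have coefficients $(r,-r,1)$ and $(r',-r',1)$, then $t(x,y,t'(x,y,z))$ has coefficients $(r+r',-r-r',1)$. Since $\sum_we_w=1$, we obtain an affine term, a contradiction.
\end{proof}

The remainder is the extreme point argument familiar from the Kadison--Dubois representation theorem. We include it because $R$ need not be commutative.

By the claim, $\Sigma$ contains no negative integer. For each $r\in R$ there is a positive integer $c$ with $c+r,\,c-r\in\Sigma$. Hence
\[
\nu(r)=\inf\{a/b\mid a,b\in\mathbb Z,\ b>0,\ a-br\in\Sigma\}
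\]
lies in $[-c,c]$. The function $\nu$ is subadditive and satisfies $\nu(kr)=k\nu(r)$ for integers $k\geq0$. By the Hahn--Banach theorem, applied to $R\otimes\mathbb Q$, there is an additive map $\varphi\colon R\to\mathbb R$ with $\varphi\leq\nu$. We have $\nu(1)\leq1$, $\nu(-1)\leq-1$ and $\nu(-s)\leq0$ for $s\in\Sigma$. So $\varphi(1)=1$ and $\varphi\geq0$ on $\Sigma$.

The additive maps with these two properties form a nonempty compact convex subset of $\mathbb R^R$. Choose $\varphi$ to be an extreme point. For $p\in\Pi$, it is the sum of the additive maps $r\mapsto\varphi(pr)$ and $r\mapsto\varphi((1-p)r)$, both nonnegative on $\Sigma$. Such a map is zero if it vanishes at $1$, and otherwise it can be normalized. Extremality therefore gives $\varphi(pr)=\varphi(p)\varphi(r)$. Since $\Pi$ spans $R$, the map $\varphi$ is multiplicative.
\end{proof}

\begin{thm}\label{convex}
If $\V$ has no affine term, then $\Conv\preceq\V$ and $\Pol_{\mathbb Q}\preceq\V$.
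\end{thm}

\begin{proof}
By Lemma~\ref{real}, every real vector space is a linear member of $\W$ whose operations are convex combinations. Let $\m G\subseteq\mathbb R^k$ be a simplex, and let $\m D\in\W$ be its reduct to these operations. Put $x^-=x^+=x$, and let $\lambda$ be the inclusion. Conditions (S1) and (S2) are clear. Let $z\leq x,y$, and let $c=[x,y]_z$ be computed in $\m G$. Since $\C(x,y;c)$ holds in $\m D$, Lemma~\ref{parallelogram} with $\m A$ trivial gives (S4).

For (S3), let $H=[x,y]_z$ be computed in $\m D$. Let $H'$ consist of the pairs that every unary polynomial of $\m G$ maps into $H$. This is a congruence of $\m G$ with $z\leq H'\subseteq H$. Take an $x,y$-matrix of $\m G$ with top row in $H'$. Its image under any unary polynomial is a balanced matrix with columns in $x$, rows in $y$ and top row in $H$. By Lemma~\ref{parallelogram}, the bottom row of the image lies in $H$. This proves $\C(x,y;H')$ in $\m G$, so $c\leq H'\subseteq H$. Theorem~\ref{transfer} and Lemma~\ref{fg} now give $\Conv\preceq\V$.

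For the second assertion take $\m B=\mathbb R$. Let $\m A$ be the quotient of $[0,1]$ on $\{0,1\}$ obtained by sending $[0,1)$ to $0$. A term acts on $\m A$ as the meet of the variables on which it depends in $\m B$, so $\{0\}$ is a blocker. The Taylor term is not a projection on $\m A$. So $\m A$ has a semilattice term operation and is perfect. Apply Corollary~\ref{compute}.
\end{proof}

When there is an affine term, the requirement that $\m A$ be perfect can always be met.

\begin{lm}\label{perfect}
Suppose that $\V$ has an affine term $d$, and let $\m B\in\W$. If some member of $\W$ contains a blocker for $\m B$, then some perfect member of $\W$ does.
\end{lm}

\begin{proof}
Let $U$ be a blocker in $\m A$, and choose $a\notin U$ and $u_0\in U$. The idempotent operation $d^{\m B}$ depends on some variable. If it depends on the first, put $e(x,y)=d(y,y,x)$. Otherwise put $e(x,y)=d(x,y,y)$. Then $e(a,U)\subseteq U$, and $e(x,y)\approx x$ holds in every abelian member of $\W$. Define $u_{k+1}=e(a,u_k)\in U$.

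Take a nonprincipal ultrapower $(\m A^*,U^*)$ of $(\m A,U)$ over the natural numbers. For $j\geq0$, let $c_j$ be the class of the sequence $(u_{\max(k-j,0)})_k$. Then $c_j\in U^*$ and $c_j=e(a,c_{j+1})$. Let $\m A'$ be generated by $a,c_0,c_1,\ldots$. The closure conditions on a blocker are universal sentences, so $A'\cap U^*$ is a blocker in $\m A'$. In the abelian algebra $\m A'/[1,1]$ each $c_j$ equals $a$. By idempotence this quotient is trivial.
\end{proof}

Let $\mathfrak J$ be the set of first coefficients of the ternary terms $t$ for which $\V\models t(x,x,y)\approx y$. Such a term has coefficients of the form $(r,-r,1)$. If $t,t'$ are two of them, with first coefficients $r,r'$, and $p\in\Pi$, then
\[
z,\quad t(y,x,z),\quad t(x,y,t'(x,y,z)),\quad p(t(x,y,z),z),\quad t(p(x,y),y,z)
\]
show that $0,\,-r,\,r+r',\,pr,\,rp\in\mathfrak J$. So $\mathfrak J$ is a two-sided ideal of $R$. If $1\in\mathfrak J$, then a term witnessing this is affine and is a difference term for $\V$.

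\begin{thm}\label{linearpolin}
If $\mathfrak J\neq R$, then $\Pol_\FF\preceq\V$ for some prime field $\FF$.
\end{thm}

\begin{proof}
By Theorem~\ref{convex} we may assume that $\V$ has an affine term. Let $\m B$ be a simple $R/\mathfrak J$-module. Its additive group is a vector space over the prime field $\FF$ of the division ring $\mathrm{End}_R(B)$. By Lemma~\ref{perfect} and Corollary~\ref{compute}, it is enough to find a blocker for $\m B$.

In $\m F_\W(x,y)$, let $U$ be the set of elements $t(x,x,y)$, where $t$ is a ternary idempotent term whose first coefficient does not annihilate $B$. The first projection shows that $x\in U$. Since $\mathfrak JB=0$, we have $y\notin U$.

Let $s$ be a $k$-ary idempotent term whose $i$-th coefficient $s_i$ does not annihilate $B$. Let $a_1(x,y),\dots,a_k(x,y)$ be elements with $a_i\in U$, say $a_i=t(x,x,y)$, where $t$ has first coefficient $r$ and $rB\neq0$. By simplicity $RrB=B$. So there is $p\in\Pi$ with $s_iprB\neq0$. Define
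\[
t'(z,x,y)=s\bigl(a_1(x,y),\dots,p(t(z,x,y),a_i(x,y)),\dots,a_k(x,y)\bigr),
\]
where only the $i$-th argument has been altered. The first coefficient of $t'$ is $s_ipr$, and $t'(x,x,y)=s(a_1,\dots,a_k)$. Hence $s(a_1,\dots,a_k)\in U$.
\end{proof}

\begin{thm}\label{polin}
If $\mathfrak J=R$ and $\V$ is not congruence modular, then $\Pol\preceq\V$.
\end{thm}

\begin{proof}
We construct a blocker from a failure of modularity; compare \cite{oprsal}. Neither $\V$ nor $\W$ has Day terms. By Day's theorem \cite{day}, in $\m F_\W(v_1,v_2,v_3,v_4)$ we have $(v_1,v_4)\notin\Cg(v_2,v_3)+(\alpha\cap\beta)$, where
\[
\alpha=\Cg((v_1,v_4),(v_2,v_3)),\qquad\beta=\Cg((v_1,v_2),(v_3,v_4)).
\]
Let $\m F=\m F_\W(x,y)$. Send $v_1,v_2,v_3,v_4$ to $(y,x),(x,x),(x,y),(y,y)\in F^2$. This homomorphism has kernel $\alpha\cap\beta$, and it is onto by idempotence. So the congruence $\gamma=\Cg((x,x),(x,y))$ of $\m F^2$ does not relate $(y,x)$ to $(y,y)$.

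For $a\in F$, put $\gamma_a=\{(b,b')\mid(a,b)\mathrel\gamma(a,b')\}\in\Con(\m F)$. Choose a congruence $\mu\geq\gamma_y$ maximal with $(x,y)\notin\mu$. A congruence containing $(x,y)$ is total, so $\m B=\m F/\mu$ is simple. Put $U=\{a\mid\gamma_a\not\leq\mu\}$. Then $x\in U$ and $y\notin U$.

Suppose that $t^{\m B}$ depends on place $i$, and that $\m a$ is a tuple with $a_i\in U$. Choose tuples $\m b,\m b'$ that differ only in place $i$ and satisfy $(t(\m b),t(\m b'))\notin\mu$. Since $\gamma_{a_i}+\mu=1$, the elements $b_i,b'_i$ are connected by a chain of $\gamma_{a_i}$-steps and $\mu$-steps. Applying $t$ connects $t(\m b)$ to $t(\m b')$ by $\gamma_{t(\m a)}$-steps and $\mu$-steps. So $t(\m a)\in U$, and $U$ is a blocker for $\m B$.

Let $d$ witness $1\in\mathfrak J$. If $\m B$ were abelian, $d^{\m B}$ would be a Maltsev operation and would depend on its first variable. That would give $y=d(x,x,y)\in U$. Thus the simple algebra $\m B$ is perfect. Apply Lemma~\ref{perfect} and Corollary~\ref{compute}.
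\end{proof}

We now drop the standing assumption that $\V$ has a Taylor term. For the converse half of the main theorem we need a law that separates $\Conv$ from the varieties with a weak difference term.

\begin{lm}\label{cubic}
The identity $[x,[x,x]]\leq[[x,x],x]$ holds in every variety with a weak difference term, and fails in $\Conv$.
\end{lm}

\begin{proof}
Let $d$ be a weak difference term and put $y=[x,x]$. After factoring by $[y,x]$ we have $\C(y,x;0)$ and $\C(x,x;y)$, and $y$ is abelian. We must prove $\C(x,y;0)$. Let $\mat pprs$ be an $x,y$-matrix. Then so is
\[
d\left(\mat pprs,\mat pprr,\mat rrrr\right)=\mat{r'}{r'}rs,\qquad r'=d(p,p,r).
\]
Since $x/y$ is abelian, $(r',r)\in y$. Repeating the step with $r'$ in place of $p$ gives the $x,y$-matrix $\mat rrrs$. Its transpose is a $y,x$-matrix, so $r=s$.

For the failure we use \cite[Example~4.4]{kearnes}. On the square $[0,1]^2$, let $\eta$ be the congruence whose classes are the horizontal segments. Let $\delta$ be the congruence obtained from $\eta$ by splitting the top edge into singletons. Lemma~\ref{parallelogram} gives $[1,\eta]_\delta=\eta$. The quotient by $\eta$ is abelian, so $[1,1]_\delta=\eta$ as well. An $\eta,1$-matrix with top row in $\delta$ is a balanced matrix inside one horizontal segment, so its bottom row lies in $\delta$. Hence $[\eta,1]_\delta=\delta$. The identity fails at $x=1$ in $[0,1]^2/\delta$.
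\end{proof}

\begin{thm}\label{main}
Let $\V$ be any variety. For each row below, $\V$ lacks the stated property if and only if $\K\preceq\V$ for some test variety $\K$ in that row. Here $\FF$ ranges over the prime fields.
\begin{center}
\begin{tabular}{rll}
&{\rm Property}&{\rm Test varieties}\\ \hline
{\rm(1)}&a Taylor term&$\Set$\\
{\rm(2)}&a weak difference term&$\Set,\ \Conv$\\
{\rm(3)}&a difference term&$\Set,\ \Pol_\FF$\\
{\rm(4)}&congruence modularity&$\Set,\ \Pol_\FF,\ \Pol$\\
{\rm(5)}&congruence meet semidistributivity&$\Set,\ \Vect_\FF$\\
{\rm(6)}&congruence distributivity&$\Set,\ \Vect_\FF,\ \Pol$\\
{\rm(7)}&a nontrivial congruence identity&$\Set,\ \SL$\\
{\rm(8)}&congruence join semidistributivity&$\Set,\ \Vect_\FF,\ \SL$
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
(1) If $\V$ has no Taylor term, then $\W$ contains a nontrivial algebra whose operations are projections \cite{taylor}. So every nonempty set $G$ carries such an algebra $\m D\in\W$. Put $x^\pm=x$, and let $\lambda$ embed $G$ in the free abelian group on $G$. A balanced matrix then has two equal rows or two equal columns. Since $[x,y]_z=z$ in sets, this is a simulation. Thus $\Set\preceq\V$.

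Conversely, in a variety with a Taylor term no pentagon with critical interval $\delta<\theta$ and opposite side $\beta$ satisfies $\C(\beta,\theta;\delta)$ \cite[Theorem~4.16]{shape}. This gives the law
\[
(x\cap y\leq z\ \&\ z\leq y\ \&\ \C(x,y;z))\Longrightarrow y\cap(x+z)\leq z,
\]
which fails in $\Set$.

Each of the other properties implies the existence of a Taylor term (see \cite{kearnes-szendrei,shape}). So we may assume from now on that $\V$ has one, and disregard $\Set$.

(2) A variety with no weak difference term has no affine term, so Theorem~\ref{convex} applies. The converse is Lemma~\ref{cubic}.

(3) If $\V$ has no difference term, then $\mathfrak J\neq R$, so Theorem~\ref{linearpolin} applies. Conversely, a difference term makes the commutator commutative \cite[Lemma~2.2]{diff}. This law fails in $\Pol_\FF$. Indeed, $\m E\times\m B_0$ is standard with $|\Omega|=1$ and $N_\emptyset=N_\Omega=\FF$. Writing congruences as $(J;f_\emptyset,f_\Omega)$, its congruence lattice is the pentagon consisting of $0$ and
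\[
\delta=(\emptyset;0,\FF),\quad\theta=(\emptyset;\FF,\FF),\quad\beta=(\Omega;0,0),\quad\alpha=(\Omega;\FF,\FF).
\]
Corollary~\ref{compute} gives
\begin{equation}\label{pentagon}
[\alpha,\theta]=0,\qquad[\alpha,\theta]_\delta=\theta,\qquad[\theta,\alpha]_\delta=\delta,\qquad[\alpha,\alpha]_\delta=\alpha.
\end{equation}

(4) If $\V$ is not modular, use Theorem~\ref{linearpolin} or Theorem~\ref{polin}. Conversely, $\Con(\m E\times\m B_0)$ is a pentagon in both the Boolean and linear cases.

(5) Congruence meet semidistributivity is equivalent to the absence of nonzero abelian congruences throughout $\V$, that is, to the law $x\leq[x,x]$ \cite{kearnes-szendrei,lipparini2}. This law fails in $\Vect_\FF$. If it fails in $\V$, then $R\neq0$. Take a simple $R$-module $B$, which is a vector space over some $\FF$. Simulate $\FF^k$ in $B\otimes_\FF\FF^k$ by $x^\pm=B\otimes_\FF x$ and $\lambda=\mathrm{id}$. Since $[x,y]_z=z$ in vector spaces, (S1)--(S4) are immediate.

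(6) A lattice is distributive if and only if it is modular and meet semidistributive. Also $\Vect_\FF\preceq\Pol_\FF$, because $\m B_0$ generates a subvariety of $\Pol_\FF$ term equivalent to $\Vect_\FF$. So this row follows from (4) and (5).

(7) The congruence lattices of semilattices satisfy no nontrivial lattice identity \cite{freese-nation}, which gives one direction. If $\V$ satisfies no nontrivial congruence identity, then every idempotent Maltsev condition true in $\V$ holds in semilattices \cite[Chapter~7]{shape}. Semilattices have finitely many term operations of each arity, so by compactness $\W$ is interpretable in $\SL$. Thus each semilattice $\m G$ has a reduct $\m D\in\W$. The Taylor term is not interpreted as a projection, so $\m D$ is term equivalent to $\m G$. Put $x^\pm=x$ and $\lambda=0$. Conditions (S1)--(S3) are clear, and (S4) holds because the commutator in semilattices is the meet.

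(8) A variety is congruence join semidistributive if and only if it has both properties (5) and (7) \cite[Chapter~8]{shape}.
\end{proof}

\begin{cor}\label{forcing}
Fix a row of Theorem~\ref{main} and a set $\Lambda$ of laws.
\begin{enumerate}
\item $\Lambda$ forces the property if and only if no test variety in the row satisfies $\Lambda$.
\item $\Lambda$ forces the property among varieties with a Taylor term if and only if no test variety in the row other than $\Set$ satisfies $\Lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
Each test variety lacks the property of its row, and all except $\Set$ have Taylor terms. This gives necessity. If $\V$ satisfies $\Lambda$ and lacks the property, then some test variety $\K\preceq\V$ satisfies $\Lambda$. If $\V$ has a Taylor term, then $\K\neq\Set$ by row (1).
\end{proof}

Next we make these criteria effective. We use the theorem of Hutchinson and Cz\'edli \cite{hutchinson-czedli}: from a lattice identity one can compute integers $a,b$ such that the identity holds in all submodule lattices over a ring if and only if $ax=b\cdot1$ is solvable in that ring. In particular, one can compute the set of characteristics of the prime fields over which it holds. This set is either a finite set of primes or a cofinite set containing $0$.

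\begin{thm}\label{decide}
For each row of Theorem~\ref{main} other than {\rm(2)}, it is decidable whether a finite set of commutator identities forces the property. The same is true of forcing among varieties with a Taylor term.
\end{thm}

\begin{proof}
By Corollary~\ref{forcing}, it suffices to compute which test varieties satisfy a single identity $\mathsf p\leq\mathsf q$, with the fields described by a finite or cofinite set of characteristics.

In $\Set$ and $\Vect_\FF$ we have $[x,y]_z=z$. In $\SL$ and $\Pol$ we have $[x,y]_z=(x+z)\cap(y+z)$. In these cases the identity reduces to a lattice identity. For $\Set$ and $\SL$ it holds exactly when it holds in all lattices \cite{whitman2,freese-nation}, which is decidable \cite{whitman}. For $\Vect_\FF$ use \cite{hutchinson-czedli}. It fails in $\Pol$ exactly when it forces modularity \cite{day-freese}, which is decidable \cite{czedli-freese}.

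It remains to treat $\Pol_\FF$. By Lemmas~\ref{standard} and \ref{fg} we need only consider standard algebras. Rewrite each subterm $[\mathsf s,\mathsf t]_{\mathsf u}$ as $[\mathsf s+\mathsf u,\mathsf t+\mathsf u]_{\mathsf u}$, so that \eqref{formula} applies. Assign values $(J_i,f^i)$ to the variables $v_1,\dots,v_m$, and write $(J_{\mathsf t},(\mathsf t_S)_S)$ for the value of a subterm $\mathsf t$. The set $J_{\mathsf t}$ is obtained from the $J_i$ by unions and intersections. By \eqref{join} and \eqref{formula},
\begin{equation}\label{recursion}
\begin{aligned}
(\mathsf s\cap\mathsf t)_S&=\mathsf s_S\cap\mathsf t_S,\\
(\mathsf s+\mathsf t)_S&=N_S\cap(\mathsf s_{S\cup J_{\mathsf s}\cup J_{\mathsf t}}+\mathsf t_{S\cup J_{\mathsf s}\cup J_{\mathsf t}}),\\
([\mathsf s,\mathsf t]_{\mathsf u})_S&=\mathsf t_S\cap\mathsf u_{S\cup J_{\mathsf s}}.
\end{aligned}
\end{equation}

Let $\Omega^0$ be the power set of $\{1,\dots,m\}$, and let $J^0_i=\{\tau\in\Omega^0\mid i\in\tau\}$. Call an assignment \emph{normal} if $\Omega=\Omega^0$ and $J_i=J_i^0$ for all $i$. For such assignments write $J^0_{\mathsf t}$ for $J_{\mathsf t}$.

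\begin{clm}\label{normal}
$\Pol_\FF$ satisfies $\mathsf p\leq\mathsf q$ if and only if $J^0_{\mathsf p}\subseteq J^0_{\mathsf q}$ and $\mathsf p_\emptyset\subseteq\mathsf q_\emptyset$ for every normal assignment.
\end{clm}

\begin{proof}[Proof of Claim~\ref{normal}]
Necessity is clear. For sufficiency take any assignment, and define $\tau\colon\Omega\to\Omega^0$ by $\tau(\omega)=\{i\mid\omega\in J_i\}$. Then $J_{\mathsf t}=\tau^{-1}(J^0_{\mathsf t})$, so $J_{\mathsf p}\subseteq J_{\mathsf q}$.

Fix $S_0\subseteq\Omega$. For $S\subseteq\Omega^0$ put $\overline S=S_0\cup\tau^{-1}(S)$. The families $S\mapsto N_{\overline S}$ and $S\mapsto f^i_{\overline S}$ give a stratification on $\Omega^0$ and a normal assignment. By induction using \eqref{recursion}, the $S$-component of $\mathsf t$ under this assignment is the original $\mathsf t_{\overline S}$. Taking $S=\emptyset$ gives $\mathsf p_{S_0}\subseteq\mathsf q_{S_0}$.
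\end{proof}

The first condition in the claim is a finite check. For the second, let $y_S$ and $z^i_S$, for $S\subseteq\Omega^0$, be arbitrary subspaces of a finite dimensional space, and put
\[
N_S=\sum_{S'\subseteq S}y_{S'},\qquad f^i_S=N_S\cap\sum_{S'\subseteq S\cup J_i^0}z^i_{S'}.
\]
These formulas always define a stratification and a normal assignment. Every normal assignment arises in this way, by taking $y_S=N_S$ and $z^i_S=f^i_S$. Substituting them in \eqref{recursion} turns $\mathsf p_\emptyset\subseteq\mathsf q_\emptyset$ into a lattice identity in the variables $y_S,z_S^i$. That identity is computable from $\mathsf p,\mathsf q$ and does not depend on $\FF$. The second condition says that it holds in $\Vect_\FF$, so \cite{hutchinson-czedli} applies.
\end{proof}

\section{Outro}\label{outro}

\subsection{The ten properties from \cite{kearnes}}

By Corollary~\ref{forcing}, a law forces a difference term among varieties with a Taylor term as soon as it fails in every $\Pol_\FF$. Three calculations with \eqref{formula} cover all ten properties.

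First, \eqref{pentagon} shows that $\C(\alpha,\theta;0)$ and $\C(\theta,\alpha;\delta)$ hold while $\C(\alpha,\theta;\delta)$ fails. This refutes commutativity, symmetry of $\C$ in its first two places, the implication $[x,y]\leq z\Rightarrow\C(x,y;z)$, and both stability and weak stability of $\C$ under lifting in its third place.

Second, take $|\Omega|=1$ and $N_S=\FF^2$, with distinct lines $\ell,\ell_1,\ell_2$. For $o=(\emptyset;0,\ell)$ and $y_i=(\emptyset;\ell_i,\FF^2)$,
\[
[1,y_1]_o=[1,y_2]_o=o,\qquad[1,y_1+y_2]_o=(\emptyset;\ell,\ell)\neq o.
\]
This refutes right distributivity, right semidistributivity, and the existence of right annihilators and of relative right annihilators.

Third, take $\Omega=\{1,2\}$ and $N_S=\FF$. Let $o=(\emptyset,e)$, where $e_\Omega=\FF$ and the other $e_S$ are zero. Using $0$ and $\FF$ for constant families, let $x_i=o+(\{i\},0)$ and $y=(\emptyset,\FF)$. The $\emptyset$-component of $[x_1,y]_o+[x_2,y]_o$ is $0$, while that of $[x_1+x_2,y]_o$ is $\FF$. This refutes left distributivity.

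For the six properties equivalent to modularity we also need failures in $\Pol$. In the Boolean case, the commutator on the pentagon $\Con(\m E\times\m B_0)$ is the meet, so both distributive laws fail. With the same labels as before, $\C(\beta,\theta;0)$, $\C(\theta,\beta;\delta)$ and $\C(\theta,\delta;\delta)$ hold, while $\C(\beta,\theta;\delta)$ and $\C(\theta,\beta+\delta;\delta)$ fail. This refutes the other four.

\subsection{Further laws}

Lemma~\ref{cubic} and Corollary~\ref{forcing} yield a new instance of relative Maltsev definability.

\begin{cor}
A variety has a weak difference term if and only if it has a Taylor term and satisfies $[x,[x,x]]\leq[[x,x],x]$. \qed
\end{cor}

The criteria also apply to laws that are not valid in all modular varieties.

\begin{cor}
Among varieties with a Taylor term, each of the equations
\[
[[x,y],z]=[x,[y,z]],\qquad x\cap[y,y]=[x\cap y,y],\qquad[[y,x],x]=[y,x]
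\]
forces a difference term. The equation $[x,[x,y]]=[x,y]$ does not.
\end{cor}

\begin{proof}
By \eqref{pentagon}, the second and third equations fail modulo $\delta$ at $x=\theta$, $y=\alpha$. For the first, take $\Omega=\{1,2\}$ and $N_S=\FF$. Let $o=(\emptyset,e)$, where $e_\emptyset=0$ and the other $e_S$ equal $\FF$. Modulo $o$, at $x=(\{1\},\FF)$, $y=(\{2\},\FF)$ and $z=(\emptyset,\FF)$, the left side is $o$ and the right side is $z$. The last equation holds in $\Pol_\FF$ by \eqref{formula} and Lemma~\ref{fg}.
\end{proof}

\subsection{Deciding equivalence with modularity}

The distributive laws considered in \cite[Problems~1.7]{lipparini} and in \cite{kearnes} use only join and the binary commutator. For identities of that kind, both directions of the comparison with modularity are decidable.

\begin{cor}
It is decidable whether a finite set of identities in $+$ and $[\ ,\ ]$ is equivalent to congruence modularity among varieties with a Taylor term.
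\end{cor}

\begin{proof}
By Theorem~\ref{decide}, it remains to decide whether $\mathsf p\leq\mathsf q$ holds in all modular varieties. There the commutator is commutative and distributes over joins \cite{freese-mckenzie}. So we may expand the identity as $\sum\mathsf u_i\leq\sum\mathsf w_j$, where the $\mathsf u_i$ and $\mathsf w_j$ are bracket monomials. Write $\mathsf u\sqsubseteq\mathsf w$ if, up to commutativity, $\mathsf w$ arises from $\mathsf u$ by repeatedly replacing a subterm $[\mathsf s,\mathsf t]$ by $\mathsf s$ or $\mathsf t$. This relation is decidable. If each $\mathsf u_i$ satisfies $\mathsf u_i\sqsubseteq\mathsf w_j$ for some $j$, then the identity holds.

For the converse, use the free commutative nonassociative ring on the variables. Rings are congruence permutable, and the commutator of two ideals of this ring is the ideal generated by their products. Assign to each variable the ideal it generates, and read monomials also as ring elements. By induction, the value of $\mathsf w$ contains $\mathsf w$ and lies in the ideal spanned by the monomials $\mathsf u\sqsubseteq\mathsf w$. The monomials form an additive basis. So if the identity holds in this ring, each $\mathsf u_i$ satisfies $\mathsf u_i\sqsubseteq\mathsf w_j$ for some $j$.
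\end{proof}

\subsection{A remaining problem}

We do not know whether the commutator identities of $\Conv$ form a decidable set. By Corollary~\ref{forcing}, this is equivalent to deciding whether an identity forces a weak difference term among varieties with a Taylor term, the row omitted from Theorem~\ref{decide}.

\end{document}
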